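\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\PSL}{\widetilde{\mathrm{SL}}_2(\mathbb{R})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[The asymptotic theorem and its converse in $\PSL$]{The asymptotic theorem and its converse for every left invariant metric on $\PSL$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the non-existence theorem of Sa Earp--Toubiana and Castro-Infantes for the asymptotic Plateau problem to all left invariant metrics on $\PSL$, including those whose isometry group has dimension 3. The sharp height is given by an explicit elliptic integral. We also prove the converse and settle the critical height: we characterize the piecewise analytic curves at infinity that bound a properly immersed minimal surface with compact boundary. At the critical height the answer depends on the sign of the slope of the curve. Finally, we show that the same height is the threshold for area minimizing surfaces.
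\end{abstract}

\maketitle

\section{Introduction}

Up to automorphisms, the left invariant metrics on $G=\PSL$ form a three-parameter family, see \cite{MP,Mil}. If we identify $G$ with $\{(x,y,\phi)\in\R^3: y>0\}$, they are
\begin{equation}\label{e:metric}
ds^2=A_1^2\omega_1^2+A_2^2\omega_2^2+A_3^2\omega_3^2,\qquad
\omega_1+i\omega_2=e^{i\phi}\frac{dx+i\,dy}{y},\quad \omega_3=d\phi-\frac{dx}{y},
\end{equation}
with $A_i>0$. The choice $A_1=A_2=1$, $A_3=2\tau$ gives the space $\E(-1,\tau)$, whose isometry group has dimension 4. If $A_1\ne A_2$, the isometry group has dimension 3 and $\partial_\phi$ is not a Killing field. Throughout the paper $G$ carries any of the metrics \eqref{e:metric}, rescaled so that $A_1A_2A_3=1$.

We attach to $G$ the cylinder $\partial_\infty G=\partial_\infty\h^2\times\R$, see Section 2, and we write $\partial_\infty M$ for the set of limit points in $\partial_\infty G$ of a subset $M\subset G$. A \emph{curve} is a finite union of disjoint Jordan curves in $\partial_\infty G$. We say that a curve $\Gamma$ \emph{bounds} if $\Gamma=\partial_\infty M$ for some properly immersed minimal surface $M$ with compact, possibly empty, boundary. Surfaces need not be connected.

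The asymptotic Plateau problem has been studied in $\h^2\times\R=\E(-1,0)$ and in $\E(-1,\tau)$. The results closest to ours are the following.
\begin{itemize}
\item Graphs over $\partial_\infty\h^2$ bound entire minimal graphs. This is due to Nelli and Rosenberg \cite{NR} for $\tau=0$, and to Folha and Pe\~nafiel \cite{FP} for $\tau\neq0$.
\item The asymptotic theorem of Sa Earp and Toubiana \cite[Theorem 2.1]{ST} says that, for $\tau=0$, a curve does not bound if it touches a vertical line from one side along an arc of height less than $\pi$.
\item Curves whose vertical gaps are all longer than $\sqrt{1+4\tau^2}\,\pi$ bound area minimizing surfaces, by Coskunuzer \cite{C} for $\tau=0$ and by Klaser, Menezes and Ramos \cite{KMR} in general. Kloeckner and Mazzeo \cite{KM} found curves with shorter gaps that still bound minimal surfaces in $\h^2\times\R$.
\item Castro-Infantes \cite[Theorems 1.1 and 1.2]{CI} proved the asymptotic theorem in $\E(-1,\tau)$ for heights less than $\sqrt{1+4\tau^2}\,\pi$, together with a non-existence theorem for area minimizing surfaces with the same constant. The critical height is left open there.
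\end{itemize}

For a general metric, height has to be measured in a different way. Put
\[
n(\phi)=\Big(\frac{\cos\phi}{A_1},\frac{\sin\phi}{A_2},\frac1{A_3}\Big),\qquad \nu=\frac n{|n|}.
\]
The level sets of $\phi$ are cosets of two-dimensional subgroups, and $\nu(\phi)$ is their unit normal in a left invariant orthonormal frame. Let $\theta$ be the arc length of the spherical curve $\nu$:
\[
\theta(\phi)=\int_0^\phi\frac{A_1A_2A_3\sqrt{A_1^2\cos^2s+A_2^2\sin^2s+A_3^2}}{A_1^2A_2^2+A_3^2(A_2^2\cos^2s+A_1^2\sin^2s)}\,ds .
\]
In $\E(-1,\tau)$, the vertical coordinate used in \cite{CI} equals $\sqrt{1+4\tau^2}\,\theta$.

\begin{definition}
The \emph{height} of a vertical segment of $\partial_\infty G$ is its length with respect to $d\theta$. Let $\Gamma$ be a curve and $L$ a vertical line. The components of $L\setminus\Gamma$ are called \emph{gaps} of $\Gamma$. A component $T$ of $L\cap\Gamma$, possibly a point, is a \emph{turn} if, near $T$, the curve lies on one closed side of $L$. A turn is \emph{short} if its height is less than $\pi$, and \emph{critical} if its height is $\pi$.
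\end{definition}

Our first result removes the hypothesis on the isometry group from \cite[Theorem 1.1]{CI}.

\begin{theorem}\label{t:asym}
Let $J\subset\partial_\infty G$ be a compact segment of a vertical line $L$, of height at most $\pi$, and let $\mathcal U$ be an open neighbourhood of $J$ in $G\cup\partial_\infty G$. Let $M$ be a minimal surface without boundary, properly immersed in $\mathcal U\cap G$. If $\partial_\infty M\cap\mathcal U$ lies on one closed side of $L$ and contains neither endpoint of $J$, then $\partial_\infty M\cap J=\emptyset$. In particular, a curve with a short turn does not bound.
\end{theorem}

Suppose now that $\Gamma$ has no short turns. Then it has finitely many turns, and it projects monotonically to $\partial_\infty\h^2$ between them (Lemma \ref{l:turns}). After an isometry, a given turn is $T=\{0\}\times[\theta_0,\theta_1]$ in the coordinates $(x,\theta)$, and the two arcs of $\Gamma$ that leave $T$ lie in $\{x>0\}$. For small $x>0$, let $I_x$ be the gap over $x$ between these arcs. We call $T$ \emph{tall} if $I_x$ has height greater than $\pi$ for all small $x>0$. Every turn of height greater than $\pi$ is tall. Regard $k=|n||\nu'|$ as a function of $\theta$, and set
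\[
\varpi=\frac{\big(k(\theta_0)+k(\theta_0+\pi)\big)^2}{2\int_0^\pi k(\theta_0+\chi)^{-4}\sin^2\chi\,d\chi}.
\]
In $\E(-1,\tau)$ this constant is $16\tau^2/\pi$.

\begin{definition}\label{d:adm}
The turn $T$ is \emph{admissible} if it is tall, or if it is critical and the two arcs are graphs $\theta=\theta_0+f(x)$ and $\theta=\theta_0+\pi+f(x)+g(x)$ of one of the following types:
\begin{enumerate}
\item[(a)] $f,g$ are smooth up to $x=0$, $f'(0)>0$ and $g'(0)=0$;
\item[(b)] $f,g$ are smooth up to $x=0$ and $f'(0)=g'(0)=g''(0)=0$;
\item[(c)] the arcs are analytic, $f\sim l\,x^{1/m}$ with $l>0$ and $m\geq2$, and $\displaystyle\lim_{x\to0}\frac{g}{f^2}\geq-\frac{\varpi}{m^2-1}$.
\end{enumerate}
\end{definition}

Here and below, $C^1$, smooth and analytic arcs are regular up to their endpoints. Our main result is the following characterization.

\begin{theorem}\label{t:main}
Let $\Gamma$ be a curve which is piecewise analytic, or piecewise smooth without cusps. Then $\Gamma$ bounds if and only if it has no short turns and all its turns are admissible. The ``if'' part holds for every curve, and the surface can be taken embedded.
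\end{theorem}

For instance, a critical turn between two parallel smooth graphs ($g\equiv0$) is admissible if $f'(0)\geq0$ and is an obstruction if $f'(0)<0$. The same asymmetry can be seen in the heights of the tilted invariant surfaces of \cite[Section 3]{CI}. On a $C^1$ curve, the arcs leave the top of a critical turn upwards and its bottom downwards, so the turn is tall. We deduce:

\begin{corollary}
A curve which is $C^1$, or has no critical turns, bounds if and only if it has no short turns.
\end{corollary}

Write $\partial_\infty G\setminus\Gamma=\Omega^+\sqcup\Omega^-$, where the open sets $\Omega^\pm$ alternate across $\Gamma$. A set $E\subset G$ \emph{spans} $\Gamma$ if, up to null sets, it contains the trace on $G$ of a neighbourhood of $\Omega^+$ and misses a neighbourhood of $\Omega^-$. An \emph{area minimizing filling} of $\Gamma$ is the boundary of a set that spans $\Gamma$ and minimizes perimeter under compactly supported changes. It is a complete, properly embedded minimal surface.

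\begin{theorem}\label{t:min}
If every gap of a curve $\Gamma$ has height greater than $\pi$, then $\Gamma$ has an area minimizing filling. If every vertical line over some open arc contains a gap of height less than $\pi$, then it has none.
\end{theorem}

The catenoids and annuli of \cite{CI,ST} are built using rotations, which are not available here. Instead, we use barriers invariant by dilations to show that a minimal surface stays very close to $\partial_\infty G$ near a turn of height at most $\pi$. In that region the minimal surface equation reduces, up to a controlled error, to an ordinary differential equation. Its supersolutions give the obstructions. Its subsolutions serve as obstacles in a minimization problem, which gives existence.

Theorem \ref{t:main} allows a compact boundary, as the asymptotic theorem does. We do not decide which curves bound surfaces without boundary, although we show that every admissible turn occurs on such a curve (Proposition \ref{p:complete}). Nor do we treat less regular critical turns that are not tall, or the critical height for area minimizing surfaces.

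Section 2 gives a normal form for the metric. Sections 3 and 4 construct the two families of barriers. Section 5 contains the non-existence results for minimal surfaces, and Section 6 the existence results and the proof of Theorem \ref{t:min}.

\section{The space $\PSL$}

With $z=x+iy$, the left translations are the maps $(z,\phi)\mapsto(\sigma(z),\phi-\arg\sigma'(z))$, where $\sigma\in\mathrm{PSL}_2(\R)$ and $\arg\sigma'$ is any continuous branch. The map
\[
(z,\phi)\mapsto\Big(\frac{z-i}{z+i},\ \hat\phi\Big),\qquad \hat\phi=\phi-2\arctan\frac x{y+1},
\]
identifies $G$ with the cylinder model $\mathbb D\times\R$. We put $\overline G=\overline{\mathbb D}\times\R$ and $\partial_\infty G=\partial\mathbb D\times\R$. The half space $\{y\geq0\}$ covers $\overline G$ except for one vertical line.

The left translations and the isometry $(x,y,\phi)\mapsto(-x,y,-\phi)$ extend analytically to $\overline G$. Since $\arg\sigma'\in2\pi\mathbb Z$ on $\{y=0\}$, the form $d\theta$ is well defined on all of $\partial_\infty G$, and these isometries preserve it up to sign. Using them, we can move any vertical line to $\{x=0\}$ and exchange its two sides. A dot will denote $\partial/\partial\theta$.

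\begin{lemma}
There are coordinates $(\tilde x,w,\theta)$ on $\{y\ge0\}$, where $w/y>0$ and $(\tilde x-x)/y$ are smooth functions of $\phi$, in which
\begin{equation}\label{e:normal}
ds^2=\frac1{k^2}\Big(d\theta^2+\frac{dw^2}{w^2}\Big)+k^2\Big(\frac{d\tilde x}w-\alpha\,d\theta\Big)^2,\qquad \alpha=k+\ddot k .
\end{equation}
\end{lemma}

\begin{proof}
Identify 1-forms with vectors by means of the orthonormal coframe $A_i\omega_i$. Then $d\phi=n$, $dy/y=n'$ and $dx/y=-n''$. Let $w=y/|n|$ and $p=|n|'$. Since $n'=p\nu+k\dot\nu$, we get
\[
d\theta=k\nu,\qquad dw/w=k\dot\nu,\qquad dx/w=-k\,(p\nu+k\dot\nu)^{\textstyle\cdot}.
\]
Modulo $\nu\times\dot\nu$ we have $\ddot\nu\equiv-\nu$, and so $dx/w\equiv(k-\dot p)\,d\theta-(p+\dot k)\,dw/w$. Set $\tilde x=x+(p+\dot k)w$. Then $d\tilde x/w-\alpha\,d\theta$ is orthogonal to $d\theta$ and $dw/w$. The wedge product of these three forms is $\pm k$ times the volume form $y^{-2}dx\wedge dy\wedge d\phi$. Hence $d\tilde x/w-\alpha\,d\theta$ has norm $1/k$.
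\end{proof}

As $\tilde x=x$ at infinity, from now on we write $x$ for $\tilde x$. The dilations $(x,w,\theta)\mapsto(\lambda x,\lambda w,\theta)$ are isometries. We shift the origin of $\theta$ when convenient; this only shifts the periodic function $k$.

Put $\gamma=k^{-2}$ and $V=\partial_\theta+\alpha w\,\partial_x$. The frame $\{kV,kw\partial_w,k^{-1}w\partial_x\}$ is orthonormal, and the volume element is $k^{-1}w^{-2}dx\,dw\,d\theta$. Thus $H_F:=\operatorname{div}(\nabla F/|\nabla F|)$ is given by
\begin{equation}\label{e:H}
\frac{H_F}k=V\Big(\frac{VF}W\Big)+w^2\partial_w\Big(\frac{F_w}W\Big)+\gamma^2w^2\partial_x\Big(\frac{F_x}W\Big),
\end{equation}
where $W^2=(VF)^2+w^2F_w^2+\gamma^2w^2F_x^2$. In particular $H_\theta=0$. For $F=w-u(x,\theta)$ we obtain $H_F=-ku^2W^{-3}\N[u]$ along the graph $\{w=u\}$, where
\[
\N[u]=(1+\gamma^2u_x^2)(V^2u+u)+\alpha u_xVu+\gamma^2\big((Vu)^2+u^2\big)u_{xx}-\gamma u_xVu\,(\dot\gamma u_x+2\gamma Vu_x),
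\]
evaluated at $w=u$. Write $\mathcal Lu=u_{\theta\theta}+u$ and $Q(u,v)=\dot\alpha uv+2\alpha uv_\theta+\alpha u_\theta v$. Expanding,
\begin{equation}\label{e:N}
\begin{split}
\N[u]={}&(1+\gamma^2u_x^2)\mathcal Lu+Q(u,u_x)+\alpha^2(u^2u_{xx}+uu_x^2)+\gamma^2(u^2+u_\theta^2)u_{xx}\\
&-2\gamma^2u_\theta u_xu_{x\theta}-\gamma\dot\gamma u_\theta u_x^2+\gamma(\gamma\dot\alpha-\dot\gamma\alpha)uu_x^3 .
\end{split}
\end{equation}
Each monomial has a factor with no $x$-derivative. Hence, for smooth functions $b(x)$ and $h(\theta)$, uniformly on a compact rectangle,
\begin{equation}\label{e:product}
\N[\epsilon bh]=\epsilon b\,\big(\mathcal Lh+O(\epsilon)\big).
\end{equation}

We use the maximum principle in the following form. If the restriction of $F$ to a minimal surface $M$ has a local maximum at an interior point where $\nabla F\neq0$, then $|\nabla F|H_F=\Delta_MF\le0$ there. So $\N[u]\geq0$ wherever $M$ touches the graph of $u$ from the side $w\le u$, and $\N[u]\le0$ wherever it touches from the side $w\geq u$.

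\begin{lemma}\label{l:turns}
A curve without short turns has finitely many turns. Its projection to $\partial_\infty\h^2$ is weakly monotone along every subarc that contains no turn.
\end{lemma}

\begin{proof}
The turns are disjoint subarcs whose diameters are bounded below, so uniform continuity of a parametrization gives finiteness. If the projection, lifted to $\R$, is not monotone along an arc, then on some subarc it has an extreme value that is not attained at the endpoints. A component of the set where this value is attained is a turn.
\end{proof}

\section{Invariant barriers}

In this section we obtain a first estimate near a turn. The barriers are invariant by dilations, like the tall rectangles of \cite{FP,ST}, but their mean curvature has a strict sign.

\begin{lemma}\label{l:inv}
There is a continuous family of smooth functions $\sigma_s$, $s\in\R$, each defined on a neighbourhood of $[0,\pi]$, such that $\sigma_s\to\pm\infty$ uniformly on $[0,\pi]$ as $s\to\pm\infty$, and $F=\sigma_s(\theta)-x/w$ satisfies $H_F>0$ on $\{F=0\}$.
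\end{lemma}

\begin{proof}
Let $\xi=x/w$ and $R=\sqrt{\xi^2+\gamma^2}$. For $F=\sigma(\theta)-\xi$, define $\psi(\xi,\theta)\in(-\frac\pi2,\frac\pi2)$ by $\dot\sigma-\alpha=R\tan\psi$. Then $W=R/\cos\psi$, and \eqref{e:H} becomes
\[
H_F/k=(\partial_\theta+\alpha\partial_\xi)\sin\psi-\partial_\xi(R\cos\psi)=\cos\psi\,\big(\psi_\theta+\dot\sigma\psi_\xi-\xi/R\big).
\]
Therefore $H_F>0$ along $\xi=\sigma(\theta)$ if we solve
\[
\dot\sigma=\alpha+R\tan\psi,\qquad \dot\psi=\tfrac12(1+\sigma/R),\qquad \sigma(\tfrac\pi2)=s,\quad\psi(\tfrac\pi2)=0,
\]
with $R=\sqrt{\sigma^2+\gamma^2}$. Since $0<\dot\psi<1$, the quantity $|\theta-\frac\pi2|-|\psi|$ increases strictly as $\theta$ moves away from $\frac\pi2$. So $|\psi|$ stays away from $\frac\pi2$ on $[0,\pi]$, and $\dot\sigma$ grows at most linearly in $\sigma$. The solution $\sigma_s$ thus exists on a neighbourhood of $[0,\pi]$.

As $\psi$ has the sign of $\theta-\frac\pi2$, we have $\sigma_s\geq s-C$ with $C$ independent of $s$. Now let $s$ be very negative. As long as $\sigma_s\le s/2$, we have $\dot\psi\le Cs^{-2}$ and $R\le C|s|$, hence $|\dot\sigma_s|\le C$. It follows that $\sigma_s\le s+C$ on $[0,\pi]$.
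\end{proof}

We call \emph{piece} a minimal surface $M$ without boundary, properly immersed in $\{|x|<r,\ 0<w<r\}$ for some $r>0$, on which $\theta$ is bounded, and such that $\partial_\infty M\subset\{x>0\}\cup(\{0\}\times[0,\pi])$. For a piece we only count limit points with $|x|<r$.

\begin{proposition}\label{p:est}
Let $M$ be a piece and $\eta>0$. There is $r'>0$ such that all points of $M$ with $|x|,w\le r'$ satisfy $w\le\eta x$ and $-\eta\le\theta\le\pi+\eta$.
\end{proposition}

\begin{proof}
The bound on $\theta$ is clear. We first show that $x/w$ is bounded below on $M$ near $x=w=0$. Let $b=1-(x+2)^2$ on $[-3,-1]$. By \eqref{e:product} with $h=1$, there is $\epsilon_0\in(0,1)$ such that $\N[\epsilon b]>0$ for $-3<x<-1$ and $0<\epsilon\le\epsilon_0$. For $\lambda<r/4$, the part of $M$ in $\{w\le\epsilon_0\lambda b(x/\lambda)\}$ is compact, since $M$ has no limit points with $x<0$. It is empty, since a minimum of $w/b(x/\lambda)$ on it would contradict the maximum principle. Taking $\lambda=|x|/2$, we get $w>\epsilon_0|x|/2$ at all points of $M$ with $-r/2<x<0$.

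Let $\mathcal K\subset\R\times[0,\pi]$ be the set of limits of $(x/w,\theta)$ along sequences in $M$ with $(x,w)\to0$. It is closed, and its first coordinate is bounded below. It suffices to prove that $\mathcal K$ is empty.

Suppose not. By Lemma \ref{l:inv} there is a first $s$ for which the graph of $\sigma_s$ meets $\mathcal K$, say at $(\xi_*,\theta_*)$. Then $F=\sigma_s(\theta)-\xi\le0$ on $\mathcal K$. Choose a sequence in $M$ that realizes $(\xi_*,\theta_*)$, and dilate so that its points have $w=1$. We obtain minimal surfaces $M_i$ and points $p_i\in M_i$ converging to $p=(\xi_*,1,\theta_*)$.

Let $B$ be a small closed coordinate ball centered at $p$, and let $\tilde F=F-|\cdot-p|^4$. Let $p_i'$ maximize $\tilde F$ on $M_i\cap B$. Then $\tilde F(p_i')\geq\tilde F(p_i)\to0$, while $F\le0$ at every limit point of $(p_i')$ by the definition of $\mathcal K$. Hence $p_i'\to p$. The maximum principle gives $H_{\tilde F}(p_i')\le0$ for large $i$. In the limit $H_F(p)\le0$, contrary to Lemma \ref{l:inv}.
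\end{proof}

The last step passes the maximum principle to a limit set without area bounds. This idea is taken from White \cite{W}.

\section{Barriers of critical height}

Fix an integer $m\geq1$, and put $q=1/m$ and $t=x^q$. Fix also a function $f$ which is smooth in $t$ on a compact interval starting at $0$, with $f=lt+O(t^2)$. Primes now denote $d/dx$, and $\chi=\theta-f(x)$. We look for barriers close to $w=a(x)\sin\chi$.

For a smooth function $a>0$ on a subinterval $(0,x_0]$, define
\[
v=a/x,\qquad e=v+\sqrt{tv},\qquad \mu=e^{5/2},\qquad
\mathcal E[a]=c_1af'+c_2\big(aa''-\tfrac12a'^2\big),
\]
where
\[
c_1=k(f)+k(f+\pi),\qquad c_2=\int_0^\pi\gamma(f+\chi)^2\sin^2\chi\,d\chi .
\]
Both coefficients lie between positive constants. At $x=0$, the number $c_1^2/(2c_2)$ is the constant $\varpi$ of the turn $\{0\}\times[0,\pi]$.

\begin{proposition}\label{p:barrier}
Given $K$, there are $e_0,C>0$, depending only on $K$, $m$, $f$ and the metric, with the following property. Suppose that $e\le e_0$ and
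\begin{equation}\label{e:T}
|a^{j-1}a^{(j)}|\le Ke^j,\qquad j=1,\dots,4 .
\end{equation}
Then there are smooth functions $u^\pm$ on $\{0<x\le x_0,\ -1\le\chi\le\pi+1\}$, depending continuously on $(a,a',a'')$, such that:
\begin{enumerate}
\item $\N[u^+]<0<\N[u^-]$.
\item For each $x$, the function $u^\pm$ is positive exactly on an interval $\chi_0^\pm<\chi<\chi_1^\pm$, where $\mu/2\le\mp\chi_0^\pm\le2\mu$ and $|\chi_1^\pm-\pi+\mathcal E[a]|\le4\mu$.
\item On this interval, $C^{-1}a\min\{\chi-\chi_0^\pm,\chi_1^\pm-\chi\}\le u^\pm\le2a$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $S=\sin\chi$ and $h_0=-\int_0^\chi\alpha(f+s)\sin s\,ds$. We take $u^\pm=a\Phi^\pm$, with
\[
\Phi^\pm=S+a'Sh_0+aa''h_1+a'^2h_2+af'h_3\pm\mu(2\cos\chi-1),
\]
where $h_1,h_2,h_3$ are smooth functions of $(\chi,f)$, independent of $a$, to be chosen.

Let $D=a\,d/dx$. From $Dv=v(a'-v)$, $Dt=qvt$ and \eqref{e:T}, we get $D^iv=vO(e^i)$ and $D^it=tO(e^i)$ for $i\le2$. Hence $D^i\mu=\mu O(e^i)$ for $i\le 2$. Since $x^jf^{(j)}=O(t)$ and $tv\le e^2$, we also have $D^if=O(e^{i+1})$ for $1\le i\le3$. Finally, \eqref{e:T} gives $D^ia'=O(e^{i+1})$ for $i\le3$. It follows that, for $u=u^\pm$,
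\begin{align*}
u/a&=S+a'Sh_0+O(e^2),\\
u_x&=a'S+(aa')'Sh_0-af'\dot S+O(e^3),\\
au_{xx}&=aa''S+O(e^3),
\end{align*}
and these expansions can be differentiated in $\theta$. Substituting in \eqref{e:N},
\[
\N[u^\pm]/a=\mathcal L\Phi^\pm+a'Q(S,S)+\mathcal R+O(e^3),
\]
where
\begin{align*}
\mathcal R={}&a'^2Q(Sh_0,S)+(aa')'\big(Q(S,Sh_0)+\alpha^2S^3\big)-af'Q(S,\dot S)\\
&+aa''\gamma^2S-a'^2\big(2\gamma^2S\dot S^2+\gamma\dot\gamma S^2\dot S\big).
\end{align*}
We can write $\mathcal R=aa''R_1+a'^2R_2+af'R_3$ with $R_i=R_i(\chi,f)$. Let $h_i$ solve $\mathcal Lh_i=-R_i$, with $h_i=\dot h_i=0$ at $\chi=0$.

Direct differentiation gives the following identities, the first for arbitrary functions $p_1,p_2$ of $\theta$:
\begin{align*}
S\,Q(Sp_1,Sp_2)&=(\alpha S^3p_1p_2)^{\textstyle\cdot}+\alpha S^3p_1\dot p_2,\\
S\,Q(S,\dot S)&=(\alpha S^2\dot S)^{\textstyle\cdot}-\alpha S,\\
2\gamma^2S^2\dot S^2+\gamma\dot\gamma S^3\dot S&=\tfrac12(\gamma^2S^3\dot S)^{\textstyle\cdot}+\tfrac12\gamma^2S^2 .
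\end{align*}
Since $S\mathcal L(Sh_0)=(S^2\dot h_0)^{\textstyle\cdot}=-(\alpha S^3)^{\textstyle\cdot}$, the first identity shows that $\mathcal L(Sh_0)=-Q(S,S)$. Therefore $\N[u^\pm]=a(\mp\mu+O(e^3))$, which gives (1) if $e_0$ is small.

Next we integrate $S\mathcal R$ over $0\le\chi\le\pi$. By the first identity and $\dot h_0=-\alpha S$, the first two terms of $\mathcal R$ contribute nothing. For every function $h$ of $\chi$ we have $\int_0^\pi S\mathcal Lh=h(0)+h(\pi)$. As $\alpha=\mathcal Lk$, this gives $\int_0^\pi\alpha S=c_1$. The other two identities now yield $\int_0^\pi S\mathcal R=\mathcal E[a]$. Applying the same integration formula to the $h_i$, we find
\[
\Phi^\pm|_{\chi=0}=\pm\mu,\qquad \Phi^\pm|_{\chi=\pi}=-\mathcal E[a]\mp3\mu .
\]
Moreover $\Phi^\pm=S+O(e)$ in the $C^1$ norm in $\chi$, and $\mathcal E[a]=O(e^2)$. So $\Phi^\pm$ has exactly two zeros, at $\mp\mu(1+O(e))$ and at $\pi-(\mathcal E[a]\pm3\mu)(1+O(e))$. This proves (2) and (3).
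\end{proof}

We will apply the proposition with $a=xv$ and $v=s+tZ(t)$, where $s\geq0$ is a constant and $Z\geq0$. Write $Z_j=(t\,d/dt)^jZ$. A computation gives
\begin{equation}\label{e:E}
\begin{gathered}
\mathcal E[a]=c_1v\,xf'-\tfrac12c_2(1-q^2)v^2+c_2q^2P,\\
P=tv(Z_1+Z_2)-\tfrac12(s-tZ_1)^2 .
\end{gathered}
\end{equation}
Condition \eqref{e:T} holds, with $K$ depending only on $C_0$, provided that
\begin{equation}\label{e:Z}
|Z_1|\le C_0(Z+\sqrt Z),\qquad |Z_j|\le C_0(1+Z)\quad (1\le j\le4).
\end{equation}
Indeed, $a'=v+qt(Z+Z_1)$, where $tZ\le v$ and $t\sqrt Z\le\sqrt{tv}$. For $j\geq2$ the term $sx$ does not contribute to $a^{(j)}$, so $|a^{j-1}a^{(j)}|\le Cv^{j-1}(t+v)\le Ce^j$.

\section{Asymptotic theorems}

All our obstructions for minimal surfaces come from the next result. We keep the notation of Section 4.

\begin{proposition}\label{p:obs}
Let $g$ be continuous with $g(0)=0$, and let $M$ be a piece with $\partial_\infty M\subset\{x\geq0,\ f\le\theta\le\pi+f+g\}$. Assume that, for some $d>0$, one of the following holds near $x=0$:
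\begin{enumerate}
\item $m=1$ and $g\le-d\,x$;
\item $m=1$, $l=0$ and $g\le-d\,x^2$;
\item $m\geq2$ and $g\le-\big(\frac{\varpi l^2}{m^2-1}+d\big)t^2$;
\item $l<0$ and $g\le0$;
\item $m=1$, $l<0$, and $g$ is smooth with $g'(0)=g''(0)=0$.
\end{enumerate}
Then there is $r'>0$ such that $M\cap\{x=x_1,\ w\le r'\}=\emptyset$ for all sufficiently small $x_1>0$. In case (5) we require in addition that $g(x_1)\le0$ and $g'(x_1)=0$.
\end{proposition}

\begin{proof}
We choose small constants $\lambda$, $\epsilon$, $x_0$, in this order. Write $t_i=x_i^q$ and $\Lambda=\epsilon/t_0\geq1$. The constants $C$, $C_0$ and $\delta$ below do not depend on these choices.

\emph{Step 1: the family of barriers.} Let $Z^*=\Lambda(2-\sqrt{t/t_0})$. For small $t_2\in(0,t_0)$ and $\eta>0$, consider $\lambda+(Z^*-\lambda)\,\rho(\eta\log(t/t_2))$, where $\rho\colon\R\to[0,1]$ is a fixed smooth function equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. This equals $\lambda$ on some interval $(0,t_3]$. Given $x_1$ with $t_1<t_3/2$, we replace it on that interval by $\lambda\zeta(t/t_1)$. Here $\zeta$ is a fixed smooth function with values in $[0,1]$, equal to $1$ outside $[\frac12,2]$, with $\zeta(r)=(r-1)^2$ near $r=1$ and no other zero.

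If $t_2$ and $\eta$ are small enough, the resulting function $Z\colon(0,t_0]\to[0,2\Lambda]$ satisfies \eqref{e:Z} with an absolute constant $C_0$, and
\[
Z=Z^*\ \text{ on }[t_2,t_0],\qquad (1+Z)|Z_j|\le C_0\lambda\ \text{ on }(0,t_2]\ \ (1\le j\le4),\qquad Z(t_1)=0.
\]
We also require $(2\Lambda)^{5/2}\sqrt{t_2}\le\lambda$. For $0<s\le\epsilon$ let $v=s+tZ\le3\epsilon$ and $a_s=xv$. Proposition \ref{p:barrier} applies to $a_s$, and we denote by $u_s$ the corresponding function $u^+$.

\emph{Step 2: we claim that}
\begin{equation}\label{e:key}
g+\mathcal E[a_s]+5\mu\le0\quad\text{on }(0,x_0].
\end{equation}
Put $\beta=t\min\{v,t\}$. Considering separately the cases $v\le t$ and $v>t$, we see that
\[
tv\le(1+Z)(\beta+s^2),\qquad t^2Z\le2\Lambda\beta,\qquad \mu\le C\big(s^{5/2}+(tZ)^{5/2}+\beta^{5/4}\big).
\]
On $[t_2,t_0]$ we have $Z_1<0$ and $Z_1+Z_2=-\frac34\Lambda\sqrt{t/t_0}$. Therefore
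\[
P\le-\tfrac34\,t^2Z\Lambda\sqrt{t/t_0}-\tfrac12s^2,\qquad (tZ)^{5/2}\le3\sqrt\epsilon\;t^2Z\Lambda\sqrt{t/t_0}.
\]
On $(0,t_2]$ we have
\[
P\le tv\big(2|Z_1|+|Z_2|\big)-\tfrac12s^2\le3C_0\lambda(\beta+s^2)-\tfrac12s^2,\qquad (tZ)^{5/2}\le\lambda\beta .
\]
Also $s^{5/2}\le\sqrt\epsilon\,s^2$ and $\beta^{5/4}\le\sqrt{t_0}\,\beta$. Thus, on both intervals, $c_2q^2P+5\mu\le C\lambda\beta$. By \eqref{e:E}, the claim will follow on taking $\lambda<\delta/C$, once we find $\delta>0$ such that
\begin{equation}\label{e:hyp}
g+c_1v\,xf'-\tfrac12c_2(1-q^2)v^2\le-\delta\beta .
\end{equation}

Recall that $xf'=qlt+O(t^2)$ and $\beta=\min\{tv,t^2\}$. In case (1) the second term of \eqref{e:hyp} is $O(\epsilon x)$, and in case (2) it is $O(\epsilon x^2)$, so \eqref{e:hyp} holds. In case (3), the maximum over $v$ of the last two terms on the left is $\big(\frac{\varpi l^2}{m^2-1}+O(t)\big)t^2$, and \eqref{e:hyp} holds again. In cases (4) and (5) we can choose $\delta$ with $c_1v\,xf'\le-2\delta tv$, which settles (4). In case (5), Taylor's formula at $0$ and at $x_1$ gives
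\[
g\le\tfrac12\max_{[0,x_0]}|g''|\cdot\min\{x^2,(x-x_1)^2\},
\]
whereas $tv\geq x^2Z\geq C^{-1}\lambda\min\{x^2,(x-x_1)^2\}$. Since $g''(0)=0$, we get $g\le\delta tv$ for small $x_0$. This proves the claim.

\emph{Step 3: sliding.} Take $r'$ from Proposition \ref{p:est} for the value $\frac12$, and assume $x_0<r'$. Then $M_0=M\cap\{0<x\le x_0,\ w\le r'\}$ has boundary only on $\{x=x_0\}$, and it lies over the domain of $u_s$. By \eqref{e:key} and Proposition \ref{p:barrier},
\begin{equation}\label{e:lower}
u_s\geq C^{-1}a_s\mu\quad\text{for }-\mu/4\le\chi\le\pi+g+\mu/4 .
\end{equation}
In particular $u_s>0$ on $\partial_\infty M_0\cap\{x>0\}$. Note that $\mu\geq v^{5/2}$. So \eqref{e:lower} and Proposition \ref{p:est} give, for each $\epsilon'>0$, a number $x(\epsilon')>0$, independent of $s$, $Z$ and $x_0$, such that
\begin{equation}\label{e:ends}
w<u_s\quad\text{at all points of $M_0$ where $x\le x(\epsilon')$ and $v\geq\epsilon'$.}
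\end{equation}
We assume $x_0\le x(\epsilon)$. Then $w<u_\epsilon$ on $M_0$. Moreover $w<u_s$ on $M_0\cap\{x=x_0\}$ for all $s$, because $t_0Z(t_0)=\epsilon$.

Fix $s_0\in(0,\epsilon)$ and decrease $s$ from $\epsilon$ to $s_0$. By \eqref{e:ends}, the inequality $w<u_s$ persists where $x\le x(s_0)$. The rest of $M_0$ has compact closure in $\overline G$. So, if the inequality ever fails, there is a first contact point in this closure. That point is neither at infinity nor on $\{x=x_0\}$. Hence $M_0$ touches the graph of $u_s$ at an interior point from the side $w\le u_s$, which contradicts $\N[u_s]<0$.

Therefore $w<2a_s$ on $M_0$ for every $s\in(0,\epsilon]$. As $a_s(x_1)=sx_1$, the surface $M_0$ has no points with $x=x_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:asym}]
We may assume that $J=\{0\}\times[0,\theta_1]$ with $\theta_1\le\pi$, and that $\partial_\infty M\subset\{x\geq0\}$ near $J$. For small $r$, the closure of $M$ misses the two horizontal faces of the box $\{|x|<r,\ w<r,\ 0\le\theta\le\theta_1\}$. So the part of $M$ in this box is a piece. After decreasing $r$, its asymptotic boundary lies in $\{x\geq0,\ 0\le\theta\le\pi-x\}$. Near $J$, this piece has no points with $x\le0$ by Proposition \ref{p:est}. It has no points with $x>0$ near $J$ by Proposition \ref{p:obs}(1), with $f=0$ and $g=-x$.

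If $T\subset L$ is a short turn of $\Gamma$, then there are points of $L\setminus\Gamma$ arbitrarily close to $T$, both above and below it. Two such points bound a segment $J\supset T$ to which the first assertion applies. Hence $\Gamma$ does not bound.
\end{proof}

\begin{proof}[Proof of the ``only if'' part of Theorem \ref{t:main}]
Let $\Gamma$ bound. It has no short turns by Theorem \ref{t:asym}. Suppose that a turn $T$ is not admissible. Then $T$ is critical and not tall, and we normalize it as $T=\{0\}\times[0,\pi]$. As above, the part of the surface in a small box around $T$ is a piece $M$, and $\partial_\infty M$ coincides with $\Gamma$ near $T$.

Suppose first that both arcs leaving $T$ are smooth graphs up to $x=0$, so that $m=1$. As $T$ is not tall, $g\le0$ at points accumulating at $0$. If $l\geq0$, the failure of (a) and (b) puts us in case (1) or (2) of Proposition \ref{p:obs}. If $l<0$, then either case (4) holds, or $g$ also takes positive values arbitrarily close to $0$. In the latter situation $g'(0)=g''(0)=0$, and $g$ has non-positive local minima at points $x_1$ tending to $0$. This is case (5).

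Suppose now that one of the arcs has a vertical tangent at its endpoint on $T$. If there were no cusp at an endpoint of $T$, the turn would be tall. So $\Gamma$ is piecewise analytic. Then $f$ is analytic in $t=x^{1/m}$, where either $m=1$, or $m\geq2$ and $l\neq0$. The function $g$ has a Puiseux expansion, so $g\le0$ near $0$. If $m=1$, the upper arc is the one with a vertical tangent, and case (1) holds. If $m\geq2$ and $l<0$, case (4) holds. If $m\geq2$ and $l>0$, the failure of (c) gives case (3).

In all cases we find a small $x_1>0$ such that $M$ misses $\{x=x_1\}$ near infinity. Let $p=(x_1,f(x_1))\in\Gamma$. Near $p$, the surfaces $M\cap\{x>x_1\}$ and $M\cap\{x<x_1\}$ are properly immersed and have no boundary. One of them has $p$ as a limit point. This contradicts Theorem \ref{t:asym}, applied to a small vertical segment centered at $p$.
\end{proof}

\section{Construction of minimal ends}

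We follow the usual scheme of solving compact problems and using barriers to keep the solutions from escaping, see \cite{C,KMR,KM}. To deal with gaps of height at most $\pi$, we add obstacles and then show that they are not touched near infinity.

We refer to \cite{Mag} for sets of finite perimeter. By $\partial E$ we mean the support of the perimeter measure of $E$, and inclusions involving $E$ are understood up to null sets. We use the classical regularity theorem \cite[\S37]{Si}: if $E$ minimizes perimeter in an open subset of a Riemannian 3-manifold, then $\partial E$ is a smooth embedded minimal surface there.

Let $U$ be an open set such that $U\setminus E$ is relatively compact in $G$. Suppose that, near the closure of $U\setminus E$, the set $U$ is a sublevel set of a smooth function $F$ without critical points. Then
\begin{equation}\label{e:cal}
\operatorname{Per}(E\cup U)-\operatorname{Per}(E)\le\operatorname{Per}(U)-\operatorname{Per}(E\cap U)\le\int_{U\setminus E}H_F,
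\end{equation}
where the perimeters are computed in a small neighbourhood of that closure. The first inequality is submodularity, and the second is the divergence theorem for $\nabla F/|\nabla F|$.

By \emph{obstacles} for $\Gamma$ we mean two open sets $O^\pm\subset G$, possibly empty, with disjoint compact closures in $\overline G$ and with $\partial_\infty O^\pm\subset\Omega^\pm\cup\Gamma$. A point of $\Omega^\pm$ is \emph{covered} if it has a neighbourhood whose trace on $G$ lies in $O^\pm$.

\begin{proposition}\label{p:exist}
Suppose that every gap of $\Gamma$ has height greater than $\pi$ or contains a covered point. Then there is a set $E$ that spans $\Gamma$, satisfies $O^+\subset E\subset G\setminus O^-$, and minimizes perimeter under compactly supported changes that respect these inclusions. Moreover, $M=\partial E$ has the following properties:
\begin{enumerate}
\item The closure of $M$ in $\overline G$ is compact, and $\partial_\infty M=\Gamma$.
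\item Let $p\in G$ be a point of a smooth graph $\{w=u\}$ with $\N[u]>0$. If one of the obstacles contains $\{w<u\}$ near $p$, then $p\notin M$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $N$ such that $\Gamma$ and the closures of the obstacles lie in $\{|\hat\phi|<N\}$. The sets $(\overline{O^\pm}\cup\Omega^\pm)\setminus\Gamma$ are closed in $\overline G\setminus\Gamma$ and disjoint. They remain so if we add each of $\{\hat\phi\geq N\}$ and $\{\hat\phi\le-N\}$ to the one that it meets. Separate them by a smooth function on $\overline G\setminus\Gamma$. A regular superlevel set then gives a set $E_0\subset G$ of locally finite perimeter that spans $\Gamma$ and respects the obstacles. It is full or empty on each of the regions $\{\pm\phi>N+\pi\}$.

Exhaust $G$ by smooth bounded open sets $B_j$. Let $E_j$ minimize perimeter among the sets that respect the obstacles and agree with $E_0$ outside $B_j$. Since $H_\theta=0$, we can apply \eqref{e:cal} to $E_j$ or to its complement, and assume that $E_j=E_0$ on $\{|\phi|>N+\pi\}$. Replacing $E_j$ by $E_0$ inside a ball gives local perimeter bounds independent of $j$. So a subsequence converges in $L^1_{\mathrm{loc}}$ to a set $E$. The usual cut and paste argument, which preserves the inclusions, shows that $E$ is a minimizer.

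Let $p\in\Omega^+$. After an isometry, $p$ lies in our chart. We choose a compact segment $I$ in the gap through $p$, with $p$ in its interior, and a smooth function $h$ on $I$ that vanishes at the endpoints and is positive between them, as follows.
\begin{itemize}
\item If the gap has height greater than $\pi$, take $I=[\theta_*-d,\theta_*+d]$ with $\frac\pi2<d<\pi$, and $h=\cos(\theta-\theta_*)-\cos d$. Then $\mathcal Lh=-\cos d>0$.
\item Otherwise, let the interior of $I$ contain a compact segment $I'$ of covered points, and take $h$ with $\ddot h>0$ outside the interior of $I'$. Then $\mathcal Lh>0$ there.
\end{itemize}
Choose a thin rectangle $[x_-,x_+]\times I\subset\Omega^+$ around $p$. In the second case we ask that $[x_-,x_+]\times I'$ consist of covered points. Let $b=(x-x_-)(x_+-x)$ and $F=w/(bh)$, and let $U$ be the region $\{F<\epsilon\}$ over the open rectangle.

For small $\epsilon$ we have $U\subset E_0$, and $H_F<0$ on $U\setminus O^+$ by \eqref{e:product}. Then $E_j\cup U$ competes with $E_j$, and \eqref{e:cal} shows that $U\setminus E_j$ is null for every $j$. Hence $U\subset E$. The same argument applies to $\Omega^-$ and the complements, so $E$ spans $\Gamma$.

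It follows that $\partial_\infty M\subset\Gamma$. Every small half ball centered on $\Gamma$ meets both $E$ and its complement in positive measure, so it meets $M$. Since $|\phi|\le N+\pi$ on $M$, we obtain (1).

For (2), we may assume that the obstacle is $O^+$. Let $F=w-u+|\cdot-p|^4$. Let $B$ be a coordinate ball of radius $r$ centered at $p$, so small that $B$ misses $O^-$, and $\nabla F\ne0$ and $H_F<0$ on $B$. Put $U=B\cap\{F<r^4/2\}$. Then $U\setminus O^+$ is relatively compact in $B$. By \eqref{e:cal}, $U\subset E$. As $p\in U$, we conclude that $p\notin M$.
\end{proof}

\begin{proof}[Proof of the ``if'' part of Theorem \ref{t:main}]
\emph{Step 1: obstacles at the turns.} Let $T=\{0\}\times[0,\pi]$ be an admissible turn which is not tall. Take $m=1$ in cases (a) and (b). In case (c) the limit of $g/f^2$ is finite, so both arcs have the same order $m$. Thus in all cases $f$ and $g$ are smooth in $t$, and $g=g_0t^2+O(t^3)$. Consider the polynomial
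\[
Y(Z)=g_0+c_1(0)\,qlZ-\tfrac12c_2(0)(1-q^2)Z^2 .
\]
There is $Z_*>0$ with $Y(Z_*)\geq0$ and $Y'(Z_*)\geq0$. Indeed, take $Z_*$ large in case (a), $Z_*=1$ in case (b), and the maximum point of $Y$ in case (c).

Let $a=xt(Z_*+t^{1/4})$. Then \eqref{e:Z} holds and $\mu=O(t^{5/2})$. By \eqref{e:E},
\[
t^{-2}\big(g+\mathcal E[a]\big)=Y(Z_*+t^{1/4})+\tfrac5{16}c_2(0)q^2Z_*t^{1/4}+O(t^{1/2}).
\]
Hence $g+\mathcal E[a]>4\mu$ on $(0,x_0]$ if $x_0$ is small. So the function $u^-$ of Proposition \ref{p:barrier} satisfies $0<\chi_0^-<\chi_1^-<\pi+g$. Define
\[
O_T=\{0<x<x_0,\ \chi_0^-<\chi<\chi_1^-,\ 0<w<u^-\},
\]
and give it the sign of the region $\Omega^\pm$ that contains the gaps $I_x$. It covers points of $I_x$ for every $0<x<x_0$. Its boundary in $G$ consists of the graph of $u^-$ and a face in $\{x=x_0\}$, and the closure of this face misses $\Gamma$. We take $x_0$ so small that the sets $\overline{O_T}$ are pairwise disjoint, and that at the tall turns all gaps $I_x$ with $x<x_0$ have height greater than $\pi$.

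\emph{Step 2: the remaining gaps.} Consider the gaps of height at most $\pi$ that are not of the form $I_x$, $0<x<x_0$, for any turn. We claim that some compact set $\mathcal C\subset\partial_\infty G\setminus\Gamma$ meets all of them.

Otherwise, a sequence of such gaps converges to a vertical segment or a point contained in $\Gamma$. Let $L$ be its vertical line, and let $J$ be the component of $\Gamma\cap L$ that contains it. If $J$ is not a turn, then by Lemma \ref{l:turns} the curve is a monotone arc near $J$. Such an arc meets each vertical line in a connected set, so it cannot contain both endpoints of a gap. If $J$ is a turn, the same reasoning shows that the endpoints of our gaps eventually lie one on each of the two arcs leaving $J$. So these gaps are of the form $I_x$ with $x\to0$. Both cases are contradictory, and the claim follows.

\emph{Step 3.} Choose small open neighbourhoods $\mathcal U^\pm$ of $\mathcal C\cap\Omega^\pm$ in $\overline G$. We ask that their closures be compact, and disjoint from each other, from $\Gamma\cup\Omega^\mp$, and from the sets $\overline{O_T}$ of the opposite sign. Let $O^\pm$ be the union of $\mathcal U^\pm\cap G$ and the sets $O_T$ of sign $\pm$. Proposition \ref{p:exist} gives $M$ with $\partial_\infty M=\Gamma$.

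By part (2) of that proposition, $M$ can meet the closures of the obstacles only in $\overline{\mathcal U^\pm}$ or in the closures of the faces $\{x=x_0\}$. These are compact subsets of $\overline G$ that miss $\Gamma$, so their intersection with $M$ is a compact subset of $G$. Away from it, $M$ is a smooth embedded minimal surface. We remove from $M$ a large smooth bounded domain whose boundary is transverse to $M$. What remains is a properly embedded minimal surface with compact boundary and asymptotic boundary $\Gamma$.
\end{proof}

\begin{proposition}\label{p:complete}
Let $T$ be an admissible turn of $\Gamma$. There is a Jordan curve that agrees with $\Gamma$ near $T$ and bounds a properly embedded minimal surface without boundary.
\end{proposition}

\begin{proof}
Let $T=\{0\}\times[0,\theta_1]$. Take $x_0$ small, and such that each of the two arcs meets $\{x=x_0/2\}$ in a single point. Let $\Gamma'$ be the boundary of the region
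\[
\Omega^+=\bigcup_{0<x\le x_0/2}I_x\ \cup\ (x_0/2,2x_0)\times(-\pi,\theta_1+\pi).
\]
If $T$ is tall, Proposition \ref{p:exist} applies with empty obstacles. Otherwise $\theta_1=\pi$. Let $b=\frac1{16}-(x-1)^2$ on $(\frac34,\frac54)$ and $h=\sin\theta+\frac1{\sqrt2}$ on $(-\frac\pi4,\frac{5\pi}4)$. By \eqref{e:product} we can fix $\epsilon>0$ with $\N[\epsilon bh]>0$. Since $u^-\le2a=o(x)$, for small $x_0$ the dilated region $U=\{w<\epsilon x_0b(x/x_0)h(\theta)\}$ contains the face $\{x=x_0\}$ of $O_T$. Apply Proposition \ref{p:exist} to $\Gamma'$, with $O^+=O_T\cup U$ and $O^-=\emptyset$. By part (2), $M$ misses $\overline{O^+}$, so it is minimal everywhere.
\end{proof}

\subsection{Area minimizing surfaces}

\begin{proof}[Proof of Theorem \ref{t:min}]
The first assertion is Proposition \ref{p:exist} with empty obstacles.

For the second, suppose that $M=\partial E$ is an area minimizing filling. Then $\partial_\infty M=\Gamma$, so $\Gamma$ has no short turns. By Lemma \ref{l:turns}, all but countably many vertical lines meet $\Gamma$ in finitely many points, and pass from one of $\Omega^\pm$ to the other at each of them. Choose such a line with a gap of height less than $\pi$. We may assume that this gap is $\{0\}\times(-d,d)\subset\Omega^+$, with $d<\pi/2$. Fix $\eta\in(0,d)$ such that $d+2\eta<\pi/2$ and
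\begin{equation}\label{e:tan}
\tan(d+\eta)<1/\cos(d-\eta).
\end{equation}
If $\eta$ and then $r$ are small, then in the region $|x|,w\le r$ the set $E$ contains $\{|\theta|\le d-\frac\eta2\}$ and misses $\{d+\frac\eta2\le|\theta|\le d+2\eta\}$. For $0<\epsilon<w_1<r$, let
\[
B=\{|x|<r,\ |\theta|<d+\eta,\ \epsilon\cos\theta<w<w_1\}.
\]
Compare $E$ with $E\setminus B$. The faces $|\theta|=d+\eta$ do not contribute. By \eqref{e:normal}, the face $w=\epsilon\cos\theta$ has area element $\epsilon^{-1}\cos^{-2}\theta\,dx\,d\theta$, and the remaining faces have area $O(\log\frac1\epsilon)$ as $\epsilon\to0$. Hence
\[
\operatorname{Area}(M\cap B)\le4r\epsilon^{-1}\tan(d+\eta)+O(\log\tfrac1\epsilon).
\]

On the other hand, the integral curves of $V$ keep $w$ constant, and they move $x$ by at most $Cw$ while $|\theta|\le\pi/2$. Consider those that start on $|\theta|=d-\eta$ with $|x|<r-Cw_1$ and $\epsilon\cos(d-\eta)<w<w_1$. They stay in $B$ until $|\theta|=d+\eta$, so they cross $M$ on the way. The unit field $kV$ is divergence free, and its flux through a level set of $\theta$ is $w^{-2}dx\,dw$. Therefore
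\[
\operatorname{Area}(M\cap B)\geq4(r-Cw_1)\Big(\frac1{\epsilon\cos(d-\eta)}-\frac1{w_1}\Big).
\]
Multiply both estimates by $\epsilon$, and let $\epsilon\to0$ and then $w_1\to0$. The result contradicts \eqref{e:tan}.
\end{proof}

\end{document}
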